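# Alon's conjecture on Ramsey's theorem with ordered differences is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let R(k;q) be the least N such that every q-colouring of the pairs of [N] contains a monochromatic k-set whose consecutive differences are in any prescribed order. Alon conjectured that R(k;q) is exponential in k. We disprove this for every q ≥ 2. We also improve the best known upper bound from $2^{k^{20q}}$ to $2^{(O(k\log k))^q}$.

## 1. Introduction

The *gaps* of a set of integers $z_1<\dots<z_k$ are the differences $z_{i+1}-z_i$. A *pattern* on $k$ points is a strict linear order on the $k-1$ gap positions. A *copy* of the pattern is a $k$-set whose gaps are ordered by size in this way. Let $R(k;q)$ be the least $N$ such that every $q$-colouring of the pairs of $[N]$ contains a monochromatic copy of every pattern on $k$ points.

Väänänen asked whether $R(k;q)$ is finite. Alon and, independently, Erdős, Hajnal and Pach [3] proved that it is. Shelah [5] proved $R(k;q)\le 2^{(q(k+1)^3)^{qk}}$. He also recorded Alon's conjecture that the true growth is exponential in $k$, which Alon and Spencer had proved for monotone patterns. Conlon, Fox and Sudakov [1] made progress towards the conjecture by proving
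$$R(k;q)\le 2^{k^{20q}};$$
see also their survey [2, §3.6.2]. To my knowledge this is the best previous upper bound, and all previous lower bounds are exponential in $k$.

We disprove the conjecture. Throughout, $\log$ has base 2.

**Theorem 1.** There is an absolute constant $c>0$ such that, for all sufficiently large $k$,
$$R(k;2)\ge 2^{\,ck\log\log\log k}\qquad\text{and}\qquad R(k;3)\ge 2^{\,ck\log\log k/\log\log\log k}.$$
In particular, $R(k;q)^{1/k}\to\infty$ for every $q\ge2$.

**Theorem 2.** For all $k\ge 3$ and $q\ge1$,
$$R(k;q)\le 2^{(960k\lceil\log k\rceil)^q}.$$

Thus $\log R(k;2)$ lies between $\Omega(k\log\log\log k)$ and $O(k^2\log^2k)$, where the previous bounds were $\Omega(k)$ and $k^{40}$. Its exact order remains open.

**Idea of the lower bound.** The gaps of a subset of $[2^n]$ fall into $n$ dyadic levels. We construct a pattern with $J\asymp\log\log k$ nested scales, together with a random colouring. In a monochromatic copy, at each scale, an interval of levels carrying many gaps forces a nearly empty interval of levels further down. The length of this hole is proportional to the number of gaps that caused it. An entropy argument shows that there is no room for the holes of all $J$ scales if $n=O(k)$.

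The main point is to enforce all $J$ scales with a bounded number of colours. The colour of a pair $x<y$ is read from a sum of $J$ random functions. As $j$ increases, the $j$-th function sees more digits of $x$ and fewer digits of $y$. The pattern is designed so that each summand can then be isolated from the others.

Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2.

## 2. The construction

The *level* of a positive integer $d$ is $\lambda(d)=\lfloor\log d\rfloor$. The level of a pair $x<y$ is $\lambda(y-x)$. For $\ell\in\mathbb Z$ put $[x]_\ell=\lfloor x/2^\ell\rfloor$. Note that $[x]_\ell$ determines $[x]_{\ell'}$ for all $\ell'\ge\ell$. Intervals are intervals of integers, and asymptotic notation refers to $k\to\infty$.

### Parameters

Let $k$ be large, and put
$$L=\lceil\log k\rceil,\qquad J=\lfloor\tfrac13\log\log k\rfloor,\qquad w=2^J,\qquad u_j=w^{3^{J+2-j}}\quad(0\le j\le J+2).$$
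Then $u_0=k^{o(1)}$. Let $m$ be the largest multiple of $u_0$ not exceeding $k/3$, so $m\sim k/3$. Put
$$b_j=m/u_j,\qquad \Delta=b_{J+2}=m/w,\qquad a_j=w^2b_{j-1}\quad(1\le j\le J).$$
Each $b_j$ divides the next, $b_0=k^{1-o(1)}$, and
$$b_j/b_{j-1}=u_j^2,\qquad u_j\ge w^9\qquad(1\le j\le J).\tag{1}$$
A *$j$-interval* is an interval $[vb_j,(v+1)b_j)$ with $v\in\mathbb Z$.

There are three further integer parameters $C,t,Q\ge2$, which will be chosen in Section 4. We put $B=2^t$ and assume $C,B,Q\le J$. The vertex set is $\{0,\dots,2^n-1\}$, where $n=Cm$.

### The pattern

We describe the pattern by a word that assigns to each gap, from left to right, a *time* in $\{0,\dots,m\}$. Gaps with earlier times are larger. Among gaps with the same time, those further right are larger.

A *$j$-block* is a $j$-interval of times contained in $[0,m)$. For each $j$-block $P$ with $0\le j\le J$ we define a word $W(P)$.

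If $j=0$, then $W(P)$ lists $P$ in increasing order. These letters are the *core gaps*.

If $j\ge1$, and $P$ consists of the $(j-1)$-blocks $P_1<\dots<P_v$, then
$$W(P)=W(P_1),\ \min P_1,\ W(P_2),\ \min P_2,\ \dots,\ W(P_v),\ \min P_v,\ T(P).$$
The displayed letter $\min P_i$ is the *separator* of $P_i$. The *tail* $T(P)$ lists the multiples of $wu_j$ in $[\min P,m)$ in decreasing order. All letters of $W(P)$ are at least $\min P$.

The pattern $\Pi$ is the concatenation of the words $W(P)$ over all $J$-blocks, in increasing order, followed by the *clock* $0,1,\dots,m$.

There are $m$ core gaps and $m+1$ clock gaps. There are at most $Ju_0=o(m)$ separators and at most $J(m/w+u_0)=o(m)$ tail gaps. So $\Pi$ has at most $k$ points. Since $\Pi$ extends to a pattern on exactly $k$ points, a $q$-colouring with no monochromatic copy of $\Pi$ proves $R(k;q)>2^n$.

In a copy of $\Pi$, let $x_i$ denote the left endpoint of the core gap with time $i$. Thus $x_0<\dots<x_{m-1}$.

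**Observation 3.** Let $P'$ be a $(j-1)$-block inside a $j$-block $P$, and let $i\in P'$. Let $y$ be the left endpoint of a gap of $T(P)$ whose time exceeds $\min P'$. If the separator of $P'$ has level $\gamma$, then
$$\gamma\le\lambda(y-x_i)\le\gamma+L.$$

Indeed, this separator lies between $x_i$ and $y$. The gaps between $x_i$ and the separator have times at least $\min P'$, and those between the separator and $y$ have strictly later times. So the separator is the largest of the fewer than $k$ gaps between $x_i$ and $y$.

### Targets

Divide the levels into the intervals $\Gamma_\beta=[\beta\Delta,(\beta+1)\Delta)$, $\beta\in\mathbb Z$. Fix $2\le j\le J$. Each $\Gamma_\beta$ consists of $K=u_{j+1}/w$ intervals of length $b_{j+1}$. Each of these consists of $K'=u_{j+1}^2$ intervals of length $b_j$. A $j$-interval $I$ therefore has an address $(\beta,p,i)$ with $0\le p<K$ and $0\le i<K'$.

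Define its *target* $I^*$ to be the $j$-interval with address
$$\bigl(\beta-(J+1-j),\ (p+i)\bmod K,\ i\bigr).$$
The map $I\mapsto I^*$ is injective. Since $K$ divides $K'$, it also has the following mixing property.

**(M)** If $I$ is a uniformly random $j$-interval in $\Gamma_\beta$, then the $(j+1)$-intervals containing $I$ and $I^*$ are independent. They are uniform in $\Gamma_\beta$ and $\Gamma_{\beta-(J+1-j)}$ respectively.

For $g\in I$ put $D_j(g)=\min I^*$. By construction,
$$D_j(g)+b_j\le\min I,\qquad D_j(g)+b_j\le D_{j'}(g)\quad(j<j'\le J).\tag{2}$$
Finally, put $D_1(g)=0$ for all $g$.

### The random function

Let $h_1,\dots,h_J:\mathbb Z^3\to\mathbb Z/Q\mathbb Z$ have independent uniformly random values. For vertices $x<y$, with $g=\lambda(y-x)$, define
$$H(x,y)=\sum_{j=1}^J h_j\bigl(g,\ [x]_{g-a_j},\ [y]_{D_j(g)}\bigr).$$

Call a set $Z$ of vertices *restricted* if both of the following hold.

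- **(R1)** Some residue class modulo $t$ contains the level of no pair of $Z$.
- **(R2)** For every $g$, the function $H$ omits some value on the pairs of $Z$ of level $g$.

**Proposition 4.** If $J\ge10^5\,QBC\ln(BC)$, then with probability $1-o(1)$ no copy of $\Pi$ is restricted.

## 3. Proof of Proposition 4

### Isolating one summand

Put $s_j=wa_j$.

**Lemma 5.** With probability $1-o(1)$ there is no configuration of the following kind. It consists of an index $2\le j\le J$, a $j$-interval $I\subseteq[0,n)$, an integer $b_0\le r\le b_j$, and vertex sets $X,Y$ with $\max X<\min Y$, $|X|=2Qr$ and $|Y|=s_j$. Writing $D=\min I^*$, we require:

- **(a)** The numbers $[y]_D$, $y\in Y$, are distinct, and the numbers $[y]_{D+r}$ are all equal.
- **(b)** For each $x\in X$ there is $g(x)\in I$ such that $\lambda(y-x)=g(x)$ for all $y\in Y$.
- **(c)** The *fine labels* $(g(x),[x]_{g(x)-a_j})$, $x\in X$, are distinct. The *coarse labels* $(g(x),[x]_{g(x)-a_{j-1}})$ take at most $|X|/w$ values.
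- **(d)** For each $x\in X$, the function $H(x,\cdot)$ omits some value on $Y$.

*Proof.* Fix $j,I,r$, and write $M=2Qr$ and $s=s_j$. Suppose $X$ and $Y$ exist, and consider $H$ on $X\times Y$.

By (2) and (a), the summands of index greater than $j$ depend only on $x$. The summands of index less than $j$ depend only on $y$ and the coarse label of $x$.

Let $\mathcal X$ be the set of fine labels and let $\mathcal Y=\{[y]_D:y\in Y\}$. These sets are in bijection with $X$ and $Y$. Each $\xi\in\mathcal X$ determines its coarse label $\bar\xi$. By (d), there are functions $\alpha,\psi$ with values in $\mathbb Z/Q\mathbb Z$ such that
$$h_j(\xi,\eta)\ne\alpha(\xi)+\psi(\bar\xi,\eta)\qquad\text{for all }\xi\in\mathcal X,\ \eta\in\mathcal Y.\tag{3}$$
For fixed $\mathcal X,\mathcal Y,\alpha,\psi$, the probability of (3) is $(1-1/Q)^{Ms}\le e^{-2rs}$.

We count the choices. There are at most $2^n$ choices for the common value $[y]_{D+r}$, and then at most $2^{rs}$ for $\mathcal Y$. For $g\in I$, the common value determines $[y]_g$, by (2). If $\lambda(y-x)=g$, then $[x]_g$ is $[y]_g-1$ or $[y]_g-2$. So each fine label has at most $n2^{a_j+1}$ possibilities. There are $Q^M$ choices for $\alpha$ and at most $Q^{Ms/w}$ for $\psi$.

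The logarithm of the number of choices is therefore at most
$$n+rs+M(\log n+a_j+1+\log Q)+\frac{Ms}{w}\log Q=(1+o(1))rs.$$
Here we used $rs\ge b_0^2$, $s=wa_j$ and $Q\log Q=o(w)$. Each of the at most $Jn^2$ triples $(j,I,r)$ thus contributes probability at most $2^{-rs}\le2^{-b_0^2}$. ∎

Fix an outcome for which no such configuration exists. Suppose, for a contradiction, that there is a restricted copy of $\Pi$.

### The clock

Let $\ell_i$ be the level of the clock gap with time $i$. Then $n>\ell_0\ge\dots\ge\ell_m\ge0$. Every gap with time $i<m$ has level in $[\ell_{i+1},\ell_i]$.

At most $B$ clock gaps have any given level. To see this, suppose that $B=2^t$ consecutive gaps have level $\ell$. Choose $\ell'\in[\ell+1,\ell+t]$ in the residue class excluded by (R1). The partial sums of these gaps increase in steps smaller than $2^{\ell'}$ and eventually reach $2^{\ell'}$. So one partial sum has level $\ell'$, contradicting (R1). It follows that
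$$\ell_i-\ell_{i'}\ge (i'-i)/B-1\qquad(i\le i').\tag{4}$$

Define $f:\mathbb Z\to[0,1]$ by
$$f(\ell)=\frac1B\,\#\{0\le i<m:\ell_i=\ell\}.$$
This function is supported on $[0,n)$, where its average is $\rho=1/(BC)$. Put $\kappa=1/(100Q)$.

### Occupied intervals force holes

**Lemma 6.** Let $2\le j\le J$, and let $I\subseteq[0,n)$ be a $j$-interval on which $f$ has average $\theta$. Let $V$ consist of the lowest $\lfloor\kappa\theta b_j\rfloor$ levels of $I^*$. Then
$$\sum_{\ell\in V}f(\ell)\le b_j/w.$$

*Proof.* Suppose not. Then $|V|>b_j/w$, and so $\theta>1/w$. Put $D=\min I^*$, $r=2|V|$ and $b=b_{j-1}$. Note that $b_0\le r\le b_j$. We construct a configuration forbidden by Lemma 5.

*Step 1: core points.* The times $i<m$ with $\ell_i\in I$ form an interval of length $B\theta b_j\ge4\theta b_j$. This interval either contains a $j$-block or meets at most two $j$-blocks. So it contains an interval $E$ of $\lceil\theta b_j\rceil$ times lying in a single $j$-block $P$.

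Call a $(j-1)$-block $[p,p+b)$ *useful* if
$$p-b\in E,\qquad p+b\in E,\qquad \ell_p-\ell_{p+b}\le a_j/2.$$
At least $\theta b_j/b-3$ blocks satisfy the first two conditions. Their drops $\ell_p-\ell_{p+b}$ sum to at most $b_j$, so at most $2b_j/(w^2b)$ of them fail the third. By (1) and $\theta>1/w$, there are at least $(1-o(1))\theta b_j/b$ useful blocks.

Let $X_0$ consist of the points $x_i$ with $i$ in the second half of a useful block. Then $|X_0|\ge\theta b_j/3$. Each such second half is a union of $0$-blocks, since $b/b_0$ is even.

*Step 2: tail points.* More than $b_j/w$ consecutive times $i<m$ have $\ell_i\in V$. They are all later than $E$, because $V$ lies below $I$. For each of these times except the last, every gap with that time has level in $V$. By (1), the tail $T(P)$ therefore has at least
$$\frac{b_j}{w^2u_j}-2\ge w^7b-2\ge4s_j$$
consecutive gaps with levels in $V$.

Take the left endpoints of $4s_j$ consecutive such gaps. Their pairwise distances are at least $2^D$, and their diameter is less than $k2^{D+|V|}\le2^{D+r}$. So $[y]_D$ is injective on them, and $[y]_{D+r}$ takes at most two values. Choose a set $Y_0$ of $2s_j$ of these points on which $[y]_{D+r}$ is constant. Every subset of $Y_0$ satisfies (a).

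*Step 3: fixing the levels.* Let $x\in X_0$ come from the useful block $[p,p+b)$, and let $y\in Y_0$. Observation 3 gives
$$\ell_{p+1}\le\lambda(y-x)\le\ell_p+L.\tag{5}$$
By (4), $\ell_p+L\le\ell_{p-b}$. Since $p-b$ and $p+1$ lie in $E$, it follows that $\lambda(y-x)\in I$.

In particular, (2) gives $y-x\ge2^{D+r}>\operatorname{diam}Y_0$. So $\lambda(y-x)$ is a monotone function of $y\in Y_0$ with at most two values. It is therefore constant on the lower half or on the upper half of $Y_0$.

One of these halves, call it $Y$, works for at least $\theta b_j/6$ points of $X_0$. Since $2Qr\le\theta b_j/25$, we can choose a set $X$ of exactly $2Qr$ such points. Now (b) holds, and (d) follows from (R2).

*Step 4: labels.* Let $x_i\in X$ come from $[p,p+b)$. By (5), the core gap with time $i$ has level at least
$$\ell_{p+b}\ge\ell_p-a_j/2\ge g(x_i)-a_j.$$
Every later point of $X$ is thus at distance at least $2^{g(x_i)-a_j}$ from $x_i$. Hence the fine labels are distinct.

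Next consider a $0$-block in the second half of $[p,p+b)$. Its core gaps are consecutive in $\Pi$. By (1), $a_{j-1}\le b/w^{16}$, so (4) shows that their levels are at most
$$\ell_{p+b/2}\le\ell_{p+1}-a_{j-1}-L-1.$$
The core points of this $0$-block therefore have diameter less than $2^{\ell_{p+1}-a_{j-1}}$. On those that lie in $X$, the function $g$ takes at most $L+1$ values by Observation 3, and each value is at least $\ell_{p+1}$. So these points have at most $2(L+1)$ coarse labels.

There are only $u_0$ blocks of length $b_0$ in all. The total number of coarse labels is thus at most $2(L+1)u_0=k^{o(1)}\le|X|/w$. This proves (c) and contradicts our choice of $H$. ∎

### There is no room for all the holes

For $0\le j\le J+1$, let $f_j(\ell)$ be the average of $f$ on the $j$-interval containing $\ell$. Since $\Delta$ divides $n$, each $f_j$ is supported on $[0,n)$. Put
$$\mathcal E_j=\sum_\ell f_j(\ell)\ln f_j(\ell),$$
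with $0\ln0=0$. Then $\mathcal E_0\le0$, and $\mathcal E_{J+1}\ge\rho n\ln\rho$ by convexity.

For $0\le j\le J$ define
$$d_j(\ell)=\begin{cases}f_{j+1}(\ell)&\text{if }f_j(\ell)\le f_{j+1}(\ell)/2,\\ 0&\text{otherwise,}\end{cases}$$
and write $d_j(S)=\sum_{\ell\in S}d_j(\ell)$.

The function $\phi(z)=z\ln z-z+1$ is nonnegative, and is at least $1/10$ for $0\le z\le1/2$. Hence
$$\mathcal E_j-\mathcal E_{j+1}=\sum_{\ell:\,f_{j+1}(\ell)>0}f_{j+1}(\ell)\,\phi\!\left(\frac{f_j(\ell)}{f_{j+1}(\ell)}\right)\ge\frac{d_j(\mathbb Z)}{10}.$$
Summing over $j$ gives
$$\sum_{j=0}^Jd_j(\mathbb Z)\le10\rho n\ln(1/\rho).\tag{6}$$

Let $2\le j\le J$ and let $I\subseteq[0,n)$ be a $j$-interval. Write $\theta,\theta^*$ for the values of $f_j$ on $I,I^*$, and $F,F^*$ for the values of $f_{j+1}$ there. We claim that
$$d_j(I)+d_j(I^*)+d_{j-1}(I^*)\ge b_j\left(\frac\kappa4FF^*-\frac3w\right).\tag{7}$$

If $\theta\le F/2$, then $d_j(I)=b_jF$, and (7) holds. The case $\theta^*\le F^*/2$ is the same.

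Otherwise, take $V$ as in Lemma 6, and let $V'$ be the union of the $(j-1)$-intervals contained in $V$. Then $|V'|\ge\kappa\theta b_j-b_{j-1}$. We have $d_{j-1}\ge f_j-2f_{j-1}$ pointwise, so Lemma 6 gives
$$d_{j-1}(I^*)\ge\theta^*|V'|-2\sum_{\ell\in V'}f(\ell)\ge\kappa\theta\theta^*b_j-\frac{3b_j}w.$$
This proves (7).

Let $\varphi_\beta$ be the average of $f$ on $\Gamma_\beta$. By (M), the sum of $b_jFF^*$ over the $j$-intervals $I\subseteq\Gamma_\beta$ equals $\Delta\varphi_\beta\varphi_{\beta-(J+1-j)}$. Put
$$S=\sum_{0<\beta-\beta'<J}\varphi_\beta\varphi_{\beta'}.$$
Sum (7) over all $j$ and $I$. Using (6), the injectivity of $I\mapsto I^*$, and $\rho\ge J^{-2}$, we obtain
$$\frac\kappa4\Delta S\le30\rho n\ln(1/\rho)+\frac{3Jn}w\le31\rho n\ln(1/\rho).\tag{8}$$

To bound $S$ from below, let $N=n/\Delta=Cw$. Split $[0,N)$ into at most $2N/J$ intervals of length at most $J$. Since $\sum_\beta\varphi_\beta=\rho N$ and $\varphi_\beta\le1$, Cauchy–Schwarz applied to the sums over these intervals gives
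$$\rho N+2S\ge\sum_\beta\varphi_\beta^2+2S\ge\frac{\rho^2NJ}2.$$
The hypothesis of the proposition implies $\rho J\ge4$, so $S\ge\rho^2NJ/8$. Substituting in (8) gives
$$J\le992\,\kappa^{-1}\rho^{-1}\ln(1/\rho)=99200\,QBC\ln(BC).$$
This contradicts the hypothesis and proves Proposition 4. ∎

## 4. Proof of Theorem 1

### Three colours

Take $t=3$, $Q=2$ and $C=\lfloor10^{-7}J/\ln J\rfloor$. Then Proposition 4 applies. Regard $H$ as taking the integer values $0$ and $1$, and give the pair $x<y$ the colour
$$\lambda(y-x)+H(x,y)\pmod3.$$
A monochromatic set of colour $c$ has no pair whose level is congruent to $c+1$ modulo 3. Also, $H$ is constant on its pairs of any given level. So every monochromatic set is restricted.

By Proposition 4, $R(k;3)>2^{Cm}$. Since $m\sim k/3$, this is the required bound.

### Two colours

Take $C=\lfloor(\log J)/60\rfloor$, $t=25C$ and $Q=B=2^{25C}$. For large $k$,
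$$10^5QBC\ln(BC)\le2^{60C}\le J,$$
so Proposition 4 applies.

Colour $x<y$ blue if $t$ divides $\lambda(y-x)$ or if $H(x,y)=0$. Colour it red otherwise. Every red set is restricted, so with probability $1-o(1)$ there is no red copy of $\Pi$.

A blue copy would contain, in its clock, a blue set $z_0<\dots<z_m$ with decreasing gaps. We show that with probability $1-o(1)$ there is no such set.

Fix $z_0<\dots<z_m$ with decreasing gaps, and fix $v\in[m/2,m]$. Let $n_\ell$ be the number of $i<v$ with $\lambda(z_v-z_i)=\ell$. We claim that
$$n_\ell\le2n_{\ell-1}+2.\tag{9}$$
We may assume $n_\ell\ge2$. The points counted by $n_\ell$ are consecutive and span less than $2^\ell$. So every later gap is smaller than $2^\ell/(n_\ell-1)$. Starting from the last of these points, $n_{\ell-1}+1$ gaps lead to a point at distance less than $2^{\ell-1}$ from $z_v$, possibly $z_v$ itself. These gaps sum to more than $2^{\ell-1}$, and (9) follows.

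Let $e_v$ be the number of $i<v$ for which $t$ does not divide $\lambda(z_v-z_i)$. Summing (9) over the multiples $\ell$ of $t$ in $[0,n)$ gives
$$v\le3e_v+2\lceil n/t\rceil.$$
As $n/t=m/25$, we get $e_v\ge m/12$. Summing over $v$, at least $m^2/24$ pairs can be blue only if $H$ vanishes on them.

Distinct pairs of our set supply distinct arguments to $h_1$. Indeed, since $D_1=0$, the argument determines the level $g$ and the right endpoint $z_v$. If $i<i'<v$ and $\lambda(z_v-z_i)=g$, then
$$z_{i'}-z_i\ge z_{i+1}-z_i\ge(z_v-z_i)/k\ge2^{g-a_1},$$
so $[z_i]_{g-a_1}\ne[z_{i'}]_{g-a_1}$.

The values of $H$ on these pairs are therefore independent and uniform. The expected number of blue $(m+1)$-sets with decreasing gaps is at most
$$2^{n(m+1)}Q^{-m^2/24}=2^{Cm(m+1)-25Cm^2/24}=o(1).$$
Hence some outcome has no monochromatic copy of $\Pi$, and $R(k;2)>2^{Cm}$. Since $C=\Theta(\log\log\log k)$, Theorem 1 follows. ∎

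## 5. Proof of Theorem 2

Following Shelah [5], we work in a tree. Following Conlon, Fox and Sudakov [1], we cut the pattern at its largest gap and use dependent random choice. We save by embedding the smaller side first, by counting copies with a measure adapted to the pattern, and by using an induction on colours that tolerates uncoloured pairs. Notation in this section is independent of Sections 2–4, except that $L=\lceil\log k\rceil$.

Fix a pattern, and let $\tau_i$ be the rank of its $i$-th gap, with rank 1 for the largest. Order $\{0,1\}^d$ lexicographically, and let $\partial(z,z')$ be the first coordinate at which $z$ and $z'$ differ. A *copy* in $\{0,1\}^d$ is a sequence $z_1<\dots<z_k$ for which the numbers $\partial(z_i,z_{i+1})$ are distinct and ordered like the $\tau_i$.

The increasing map $z\mapsto\sum_i z(i)3^{d-i}$ sends two words that first differ at $i$ to integers whose difference is strictly between $3^{d-i}/2$ and $3^{d-i+1}/2$. So it sends copies to copies.

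The next lemma is a version of the signature argument of Pach, Solymosi and Tardos [4].

**Lemma 7.** Let $V\subseteq\{0,1\}^h$ with $|V|\ge2^{h/2}$, and let $d\le h/10$. Then there are coordinates $i_1<\dots<i_d$ and an increasing map $e:\{0,1\}^d\to V$ such that $\partial(e(z),e(z'))=i_{\partial(z,z')}$ for all $z\ne z'$.

*Proof.* For any $V$, let $\mathcal S(V)$ be the family of coordinate sets, of any size, that admit such a map. This family is closed under taking subsets.

Split $V$ into $V_0,V_1$ according to the first coordinate. Then $\mathcal S(V)$ contains $\mathcal S(V_0)\cup\mathcal S(V_1)$. It also contains $S\cup\{1\}$ for each $S\in\mathcal S(V_0)\cap\mathcal S(V_1)$. So $|\mathcal S(V)|\ge|V|$ by induction on $h$. The lemma follows because $\sum_{i<d}\binom hi\le2^{0.47h}$. ∎

Call $d$ *$(q,\varepsilon)$-good* if the following holds. Whenever a random partial $q$-colouring of the pairs of $\{0,1\}^d$ leaves each pair uncoloured with probability at most $\varepsilon$, there is a fully coloured monochromatic copy with positive probability. No independence is assumed.

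**Proposition 8.** Let $h_q=L(960kL)^{q-1}$. Then $(k-1)h_q$ is $(q,2^{-5h_q})$-good.

This gives $R(k;q)\le3^{(k-1)h_q}\le2^{(960kL)^q}$, which is Theorem 2.

*Proof.* For $q=1$, a union bound shows that it suffices to exhibit one copy. Start with the zero word $z_1$. Obtain $z_{i+1}$ by keeping the first $\tau_i-1$ coordinates of $z_i$ and continuing with $1,0,\dots,0$. This is a copy.

For $q\ge2$ put
$$h=h_q,\quad M=2^h,\quad d=(k-1)h_{q-1},\quad\sigma=6h_{q-1},\quad p=2^{-\sigma},\quad t=20k.$$
Then $h=8L\sigma t$ and $d\le h/10$. By induction, $d$ is $(q-1,2p)$-good.

View the vertex set as $\Omega=\Sigma^{k-1}$, where $\Sigma=\{0,1\}^h$. A *node of depth $i$* is the set of words with a given prefix of $i$ letters. Each node of depth less than $k-1$ has $M$ children. Call such a node *bad* if, between some two of its children, more than a $p/M$ fraction of the pairs are uncoloured.

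By Markov's inequality, a node is bad with probability at most
$$M^2\cdot M^{-5}\cdot M/p\le1/(2k).$$
So we may fix an outcome of positive probability in which the set $\Omega_0$ of words lying in no bad node has density at least $1/2$. Call colour $q$ red, and assume that no other colour contains a copy. We find a red copy.

**Claim A.** Let $v$ be a node of depth less than $k-1$, and let $U\subseteq v\cap\Omega_0$ have density $\alpha\ge2M^{-1/2}$ in $v$. Then $v$ has two children $v'<v''$, in each of which $U$ has density at least $\alpha/2$, such that the red density between $U\cap v'$ and $U\cap v''$ is at least $p$.

*Proof.* The set $U$ has density at least $\alpha/2$ in at least $\alpha M/2\ge M^{1/2}$ children. Lemma 7 gives a map $e$ from $\{0,1\}^d$ into these children.

Suppose all the red densities in question are less than $p$. Choose independent uniform points of $U\cap e(z)$, one for each $z$. Pull the colouring back to $\{0,1\}^d$ and erase the colour red. The node $v$ meets $\Omega_0$, so it is not bad. Each pair is therefore uncoloured with probability at most
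$$p+(p/M)(\alpha/2)^{-2}\le2p.$$
Since $d$ is $(q-1,2p)$-good, we obtain a monochromatic copy in $\Omega$ in a colour other than red, a contradiction. ∎

Let $A\subseteq[k]$ be an interval. Its *ranks* are the $\tau_i$ with $i,i+1\in A$. For a node $u$ whose depth is smaller than all these ranks, we define a probability measure $\mu_{A,u}$ on $u^A$. We also define *proper* tuples indexed by $A$.

If $|A|=1$, the measure is uniform and every tuple is proper. Otherwise, the gap of smallest rank $\ell$ cuts $A$ into a left part $A'$ and a right part $A''$. Choose a uniform node $v\subseteq u$ of depth $\ell-1$, and two independent uniform children $v',v''$ of $v$. Then sample independently from $\mu_{A',v'}$ and $\mu_{A'',v''}$. A tuple is proper if its left and right parts are proper and lie in children $v'<v''$ of a single node of depth $\ell-1$.

A proper tuple indexed by $[k]$ is a copy. Put
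$$\alpha(a)=M^{-1/2}\,2^{\sigma t\log a+43L\sigma a}.$$

**Claim B.** If $U\subseteq u\cap\Omega_0$ has density at least $\alpha(|A|)$ in $u$, then the proper red tuples in $U^A$ have $\mu_{A,u}$-measure at least $M^{4-5|A|}$.

*Proof.* We use induction on $c=|A|$. The case $c=1$ is immediate.

Let $c\ge2$, and let $\ell$ be the smallest rank in $A$. The set $U$ has density at least $\alpha(c)/2$ in at least an $\alpha(c)/2\ge1/M$ fraction of the nodes $v\subseteq u$ of depth $\ell-1$. Fix such a node and apply Claim A. Assign the left part of $A$ to the left child and the right part to the right child.

Rename the parts $A_1,A_2$ so that their sizes satisfy $a\le b$. Let $v_1,v_2$ be the corresponding children. Each set $U_i=U\cap v_i$ has density at least $\alpha(c)/4$ in $v_i$.

Put $\varepsilon=2^{-40L\sigma a}$, so that $\varepsilon^t=M^{-5a}$. Call a tuple in $U_1^{A_1}$ *poor* if it has fewer than $\varepsilon|U_2|$ common red neighbours in $U_2$.

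Choose $t$ independent uniform points of $U_2$, and let $W$ be their common red neighbourhood in $U_1$. Let $\xi=|W|/|U_1|$, and let $\zeta$ be the $\mu_{A_1,v_1}$-measure of the poor tuples inside $W$. By convexity $\mathbb E\xi\ge p^t$, and by definition $\mathbb E\zeta\le\varepsilon^t$. So some choice satisfies
$$\xi-\frac{p^t\zeta}{2\varepsilon^t}\ge \frac{p^t}2.$$
For this choice, using $\xi\le1$ and $p^t\ge1/M$,
$$\xi\ge p^t/2,\qquad\zeta\le2\varepsilon^t/p^t\le\tfrac12M^{4-5a}.$$

Since $c\ge2a$, the density of $W$ in $v_1$ is at least $\alpha(c)2^{-\sigma t-3}\ge\alpha(a)$. By induction, the proper red tuples in $W^{A_1}$ that are not poor have measure at least $\frac12M^{4-5a}$.

For each such tuple, its common red neighbourhood in $U_2$ has density at least $\varepsilon\alpha(c)/4\ge\alpha(b)$ in $v_2$. By induction again, its proper red extensions have measure at least $M^{4-5b}$.

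Given $v$, the two specified children are chosen with probability $M^{-2}$. So the total measure is at least
$$M^{-1}\cdot M^{-2}\cdot\tfrac12M^{4-5a}\cdot M^{4-5b}\ge M^{4-5c}.\qquad∎$$

Finally,
$$\log\alpha(k)\le-\frac h2+\frac h8+\frac{43h}{160}\le-1.$$
So Claim B applies with $A=[k]$, $u=\Omega$ and $U=\Omega_0$, and gives a red copy. This proves Proposition 8 and Theorem 2. ∎

## References

[1] D. Conlon, J. Fox and B. Sudakov, Two extensions of Ramsey's theorem, *Duke Math. J.* 162 (2013), 2903–2927. arXiv:1112.1548.

[2] D. Conlon, J. Fox and B. Sudakov, Recent developments in graph Ramsey theory, in *Surveys in Combinatorics 2015*, London Math. Soc. Lecture Note Ser. 424, 49–118. arXiv:1501.02474.

[3] P. Erdős, A. Hajnal and J. Pach, On a metric generalization of Ramsey's theorem, *Israel J. Math.* 102 (1997), 283–295.

[4] J. Pach, J. Solymosi and G. Tardos, Remarks on a Ramsey theory for trees, *Combinatorica* 32 (2012), 473–482. arXiv:1107.5301.

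[5] S. Shelah, A finite partition theorem with double exponential bound, 1995. arXiv:math/9502234.
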